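\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Surface waves and the Shizuta--Kawashima condition]{Undamped surface waves and the Shizuta--Kawashima condition in the half-space}
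\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider quasilinear symmetric hyperbolic systems with partial damping in the half-space $\R^{d-1}\times\R^+$, $d\ge2$, with maximally dissipative conditions on a possibly characteristic boundary. In the whole space, the Shizuta--Kawashima condition gives global solutions for small data. We first prove that it does not do so in the half-space: for an explicit planar system satisfying it, solutions break down in finite time from data that are arbitrarily small in every Sobolev norm. We then identify the obstruction as the presence of undamped surface waves. Under the Shizuta--Kawashima condition, their absence is necessary and sufficient for the tangential Fourier modes of the linearized problem to decay, and it implies global existence and polynomial decay of small solutions of the nonlinear problem. The proofs use an exact holomorphic solution, a dissipation estimate weighted by the tangential frequency, and energy estimates in anisotropic Sobolev spaces.
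\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $d\ge2$ and $\Omega=\R^{d-1}\times\R^+$. We study the initial-boundary value problem
\begin{equation}\label{op}
\begin{cases}
A^0(U)\p_tU+\sum_{j=1}^dA^j(U)\p_jU+S(U)=0,& t>0,\ x\in\Omega,\\
U(t,x_\parallel,0)\in\cB,\\
U(0,x)=U_0(x).
\end{cases}
\end{equation}
Here $x=(x_\parallel,x_d)$, the unknown $U$ takes values in a neighborhood $\mathcal O$ of $0\in\R^N$, and $\cB$ is a linear subspace of $\R^N$. The matrices $A^j(U)$ are real, symmetric and smooth, with $A^0(U)$ positive definite. The source $S$ is smooth and $S(0)=0$. We write
\[
A_j=A^j(0),\qquad L=S'(0),\qquad \cM=\ker L,
\]
and denote by $P$ the orthogonal projection onto $\cM$ and by $Q=I-P$ its complement. The source damps $QU$ only, and the boundary does not create energy:
\begin{itemize}
\item[(H1)] $\langle LX,X\rangle\ge c_0|QX|^2$ for some $c_0>0$ and all $X\in\R^N$. Moreover, $S$ vanishes on a smooth manifold through $0$ whose tangent space at $0$ is $\cM$.
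\item[(H2)] For each $U\in\cB\cap\mathcal O$, the space $\cB$ is maximal among the subspaces on which $\langle A^d(U)X,X\rangle\le0$, and $K=\ker A^d(U)$ does not depend on $U$.
\end{itemize}
The characteristic case $K\ne\{0\}$ is allowed. The undamped part $PU$ is coupled to $QU$ through the Shizuta--Kawashima condition \cite{SK}:
\begin{itemize}
\item[(SK)] For each $(\tau,\xi)\in\R^{1+d}\setminus\{0\}$, the matrix $\tau A_0+\sum_{j=1}^d\xi_jA_j$ is injective on $\cM$.
\end{itemize}

Systems of this form describe flows with friction, viscoelastic fluids, and kinetic models with finitely many velocities or moments. In $\R^d$, conditions (H1) and (SK) are the basis of a general theory of global existence and decay near equilibrium \cite{HN,Yong,BHN,BZ,CBD}. Condition (SK) says that no plane wave escapes the damping. It is natural to ask whether the theory survives in the presence of a wall which does not create energy. As far as we know, this has been shown only for particular systems, and the question has remained open for the general class.

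We answer it in the half-space, and the answer is negative. A wall can carry waves which decay exponentially in $x_d$ and take values in $\cM$. They are never damped, and (SK), which involves real frequencies only, does not detect them. We show that they can drive arbitrarily small solutions to blow-up. We also show that they are the only obstruction: once they are excluded, small solutions are global and decay.

Section \ref{sec:main} states the results and Section \ref{sec:prelim} collects preliminary facts. The blow-up example is constructed in Section \ref{sec:blow}. Section \ref{sec:lin} contains the tangential dissipation estimate and the linear theory, and Section \ref{sec:global} treats the nonlinear problem. Appendix \ref{app} explains how to verify the hypotheses.

\section{Main results}\label{sec:main}

Put $H^\infty=\bigcap_sH^s(\Omega)$. For $U_0\in H^\infty$, let $U_k=\p_t^kU|_{t=0}$ be computed recursively from the equation. We call $U_0$ \emph{compatible} if $U_k|_{x_d=0}\in\cB$ for every $k\ge0$.

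Our first result shows that (SK) does not prevent blow-up.

\begin{theorem}\label{thm:blow}
There is a problem \eqref{op} with $d=2$, $N=13$, $A^0=I$, quadratic polynomials $A^1,A^2$ and a linear source, which satisfies \textup{(H1)}, \textup{(H2)}, \textup{(SK)} and has the following property. For every small $\e>0$ there is a compatible $U_0\in H^\infty$ with
\begin{equation}\label{smallblow}
\|U_0\|_{H^s}\le C_s\,\e|\log\e|^{1/2}\qquad\text{for all }s\ge0,
\end{equation}
for which \eqref{op} has no $C^2$ solution on $[0,5\e^{-3}]\times\overline\Omega$.
\end{theorem}

\begin{remark}
The system is \eqref{ex} below. Local solutions exist by \cite{Gues,Secchi2}, so the theorem describes a breakdown in finite time. The same system has global small solutions in the whole plane by \cite{CBD}. It also has them in the half-plane under a different boundary condition; see Remark \ref{rmk:other}.
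\end{remark}

To describe the obstruction, set $A(\zeta)=\tau A_0+\sum_{j=1}^{d-1}k_jA_j$ for a tangential frequency $\zeta=(\tau,k)\in\R\times\R^{d-1}$. Complexifications are marked by the subscript $\C$.

\begin{definition}\label{def:sw}
An undamped surface wave with frequency $\zeta\ne0$ is a nonzero function $W\in H^1(\R^+;\cM_\C)$ such that
\begin{equation}\label{sw}
A_dW'+iA(\zeta)W=0,\qquad W(0)\in\cB_\C .
\end{equation}
We say that condition \textup{(B)} holds if there is no undamped surface wave.
\end{definition}

For such a profile, $e^{i(\tau t+k\cdot x_\parallel)}W(x_d)$ solves the linearized problem without any loss of energy. After a Fourier transform in $x_\parallel$, the linearized problem reads
\begin{equation}\label{link}
A_0\p_tW+A_d\p_dW+iA(0,k)W+LW=0,\qquad (A_dW)|_{x_d=0}\in A_d\cB_\C .
\end{equation}
By (H1) and (H2), it defines a contraction semigroup $T_k(t)$ on $L^2(\R^+;\C^N)$, normed by $(A_0W,W)^{1/2}$; see \cite{LP}.

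\begin{theorem}\label{thm:lin}
Assume \textup{(H1)}, \textup{(H2)} and \textup{(SK)}.
\begin{itemize}
\item[(i)] If \textup{(B)} holds, there are $c,C>0$ such that
\[
\|T_k(t)\|\le C\exp\Big(-\frac{c|k|^2}{1+|k|^2}\,t\Big)\qquad\text{for all }k\in\R^{d-1},\ t\ge0 .
\]
\item[(ii)] If \textup{(B)} fails, there is $k\ne0$ such that $\|T_{\lambda k}(t)\|=1$ for all $\lambda>0$ and $t\ge0$.
\end{itemize}
\end{theorem}

Condition (B) also suffices for the nonlinear problem. Write $\p_\parallel=(\p_t,\p_1,\dots,\p_{d-1})$. The anisotropic energy $\cE_m$ and dissipation $\cD_m$ are defined in Section \ref{sec:notation}.

\begin{theorem}\label{thm:global}
Assume \textup{(H1)}, \textup{(H2)}, \textup{(SK)} and \textup{(B)}, and let $m=2d+10$. There are $\e_0,C>0$ with the following property. If $U_0\in H^\infty$ is compatible and $\e:=\|U_0\|_{H^{2m}}\le\e_0$, then \eqref{op} has a solution $U\in C^2([0,\infty)\times\overline\Omega)$, unique among $C^1$ solutions, and
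\begin{equation}\label{global}
\sup_{t\ge0}\cE_m(U)^2+\int_0^\infty\cD_m(U)^2\dd t\le C\e^2 .
\end{equation}
Furthermore, for all $t\ge0$,
\begin{equation}\label{decay}
\begin{aligned}
\|\p_\parallel U(t)\|_{L^2}&\le C\e(1+t)^{-1/2},\\
\|U(t)\|_{W^{1,\infty}}+\|\nabla U(t)\|_{L^2}+\|QU(t)\|_{L^2}&\le C\e(1+t)^{-1/4}.
\end{aligned}
\end{equation}
\end{theorem}

\begin{remark}
No entropy is required. Balance laws with a convex dissipative entropy as in \cite{HN,Yong} satisfy (H1) in the entropy variables. For balance laws, nonlinear boundary conditions are also covered, and it is enough that the rank of the boundary matrix be constant (Lemma \ref{lem:cons}). Condition (B) holds for every strictly dissipative boundary condition, and it holds for every $\cB$ if (SK) persists at complex normal frequencies (Lemma \ref{lem:crit}).
\end{remark}

\begin{remark}
We have not optimized the regularity of the data. The system in Theorem \ref{thm:blow} is not in conservation form. For balance laws with a convex entropy, Theorem \ref{thm:lin} shows that (B) is necessary for linear decay, but we do not decide whether its failure can lead to blow-up.
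\end{remark}

As an application, consider the compressible Navier--Stokes equations with Maxwell's relaxation law (cf.\ \cite{Yong2,HY}). With $D_t=\p_t+u\cdot\nabla$, they read
\begin{equation}\label{maxwell}
\begin{cases}
D_t\rho+\rho\dv u=0,\qquad \rho D_tu+\nabla p(\rho)=\dv\Sigma_1+\nabla\Sigma_2,\\
\tau_1\rho D_t\Sigma_1+\Sigma_1=\mu_1\big(\nabla u+\nabla u^T-\frac2d(\dv u)I\big),\qquad \tau_2\rho D_t\Sigma_2+\Sigma_2=\mu_2\dv u .
\end{cases}
\end{equation}
Here $\Sigma_1$ is symmetric and traceless, $\Sigma_2$ is scalar, $p$ is smooth with $p'>0$, and $\tau_i,\mu_i>0$.

\begin{corollary}\label{cor}
Let $d\ge2$ and $\bar\rho>0$. The conclusions of Theorem \ref{thm:global} hold for \eqref{maxwell} with the no-slip condition $u|_{x_d=0}=0$, for the unknown $U=(p(\rho)-p(\bar\rho),u,\Sigma_1,\Sigma_2)$.
\end{corollary}

\subsection{Literature}
In the whole space, Shizuta and Kawashima \cite{SK} characterized the decay of the linearized system. Global existence for general balance laws with a dissipative entropy is due to Hanouzet and Natalini \cite{HN} in one dimension and to Yong \cite{Yong} in several. Bianchini, Hanouzet and Natalini \cite{BHN} described the large-time behavior, and Beauchard and Zuazua \cite{BZ} related (SK) to the Kalman rank condition. Critical regularity was reached by Xu and Kawashima \cite{XK} and by Crin-Barat and Danchin \cite{CBD}; see \cite{CSZ} for time-dependent coefficients. These proofs use the Fourier transform in all space variables, or compensating functions whose boundary terms have no sign.

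With a boundary, the global results we know concern particular equations, such as the damped Euler system \cite{PZ}. For Maxwell fluids, Hu and Li \cite{HL} treated one space dimension, and Hu and Yuan \cite{HY} treated spherically symmetric flows outside a ball. Both point to the characteristic boundary as the main difficulty. For general systems, Yong \cite{Yong3} and Zhou and Yong \cite{ZY} studied boundary conditions for linear systems in the relaxation limit, which is a different question. The closest general nonlinear result is that of Yang \cite{Yang}, who proved exponential stability in bounded domains and periodic cylinders. He assumes a noncharacteristic and strictly dissipative boundary, and a Lyapunov inequality which is strict in all components. Theorem \ref{thm:global} requires none of these.

For the Boltzmann equation in a half-space, Chen, Chen and Duan \cite{CCD} replaced the missing Poincar\'e inequality by a dissipation estimate for the undamped moments with the weight $|k|/\sqrt{1+|k|^2}$ in the tangential frequency. We use this technique, and the same weight appears in Theorem \ref{thm:lin}. Their proof relies on explicit test functions built from the Maxwellian, which a general system does not provide. We use instead a compactness argument of the kind familiar from elliptic boundary problems \cite{Peetre}; condition (B) is a complementing condition for the overdetermined system solved by $PU$. The role of complex frequencies in such coercive inequalities is classical \cite{Smith}.

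The local theory of characteristic problems and the anisotropic spaces used below are due to Chen \cite{Chen}, Rauch \cite{Rauch}, Gu\`es \cite{Gues} and Secchi \cite{Secchi1,Secchi2}. The weakly nonlinear steepening of surface waves was studied by Hunter \cite{Hunter}. The linear part of our example is a damped planar Dirac system, whose holomorphic zero modes are well known \cite{Schmidt}.

\subsection{Strategy of the proof}

\begin{itemize}\item Blow-up.\end{itemize}
In our example, the states which feel no damping are holomorphic functions. One stationary surface wave generates a holomorphic velocity field with a stagnation point on the wall. This field transports a second surface wave, whose gradient at that point grows exponentially. Eventually the gradient exceeds the damping rate of a scalar Burgers equation, which then breaks down. The first two stages are exact solutions, so no error analysis is needed.

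\begin{itemize}\item Tangential dissipation.\end{itemize}
We take the Fourier transform in $x_\parallel$ and also in $t$. The resulting ordinary differential system is homogeneous in $\zeta$. Condition (SK) controls $PU$ up to the boundary trace, and (B) removes the trace. Thus $\p_\parallel PU$ is controlled by $QU$ and $\p_\parallel QU$, without any boundary dissipation.

\begin{itemize}\item Normal derivatives.\end{itemize}
The equation gives $\p_dU$ only modulo $K$. However, (SK) implies $K\cap\cM=\{0\}$, so the missing components are all damped. This allows an induction on the number of normal derivatives, uniformly in time. The solution is then obtained by an iteration on the whole time axis.

\section{Preliminary}\label{sec:prelim}

Throughout this section we assume (H1), (H2) and (SK).

\subsection{Notation}\label{sec:notation}
We write $\p_0=\p_t$ and $\p=(\p_0,\dots,\p_d)$. The symbols $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2(\Omega)$, or to $L^2(\R^+)$ for functions of $x_d$ alone. Constants implied by $\lesssim$ depend only on the system and on any fixed smooth function named in the statement. In particular, they do not depend on time intervals.

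Let $\sigma=x_d/(1+x_d)$. For $\beta=(\beta_0,\dots,\beta_d)\in\mathbb N^{1+d}$ and an integer $0\le\ell\le\beta_d$, set
\[
Z=\sigma^\ell\p^\beta,\qquad |Z|=|\beta|+\beta_d-\ell,\qquad n(Z)=\beta_d .
\]
We call $|Z|$ the order of $Z$ and let $\cZ_s$ be the set of these operators with $|Z|\le s$. The operators $Z\p_j$ for $j<d$ and $\sigma Z\p_d$ have order $|Z|+1$, while $Z\p_d$ has order $|Z|+2$. By distributing the powers of $\sigma$, one sees that $Z(fg)$ is a linear combination of products $Z_1f\,Z_2g$ with $|Z_1|+|Z_2|=|Z|$. Define
\begin{gather*}
\cE_s(V)^2=\sum_{Z\in\cZ_s}\|ZV\|^2,\qquad
\cD_s(V)^2=\|QV\|^2+\sum_{Z\in\cZ_s\setminus\{I\}}\|ZV\|^2,\\
\cN_s(V;J)^2=\sup_J\cE_s(V)^2+\int_J\cD_s(V)^2\dd t,
\end{gather*}
where $J$ is a time interval. Note that $\cD_s\le\cE_s$. We fix $m=2d+10$ and $\kappa=\lfloor d/2\rfloor+1$, and the index $s$ is always $m$ or $m-3$. In both cases $s/2+1+2\kappa\le s$.

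\subsection{Elementary inequalities}

\begin{lemma}\label{lem:prod}
Let $g$ be smooth near $0$, and let $\cE_m(U)\le\delta$ with $\delta$ small.
\begin{itemize}
\item[(i)] If $|Z|\le s/2+1$, then $\|ZV\|_{L^\infty}\lesssim\cE_s(V)$. If also $Z\ne I$, then $\|ZV\|_{L^\infty}\lesssim\cD_s(V)$.
\item[(ii)] If $1\le|Z|\le m$, then $\|Z(g(U))\|\lesssim\cD_m(U)$. The same bound holds in $L^\infty$ if $|Z|\le m/2+1$. If $g'(0)=0$, then $\|Z(g(U))\|\lesssim\cE_m(U)\cD_m(U)$.
\item[(iii)] If $Z_1,Z_2\in\cZ_s\setminus\{I\}$ and $|Z_1|+|Z_2|\le s+2$, then $\|Z_1(g(U))\,Z_2V\|\lesssim\delta\,\cD_s(V)$.
\item[(iv)] $\|V\|_{L^4}^2\lesssim\cE_s(V)\cD_s(V)$. In particular, $\|V\|_{L^4(J\times\Omega)}\lesssim\cN_s(V;J)$.
\end{itemize}
\end{lemma}

\begin{proof}
Each derivative of $ZV$ raises the order by at most two, so (i) follows from $H^\kappa\subset L^\infty$. For (ii), expand $Z(g(U))$ into terms $g^{(r)}(U)[Z_1U,\dots,Z_rU]$ with $Z_i\ne I$ and $\sum|Z_i|=|Z|$. All factors but one have order at most $m/2$ and are bounded by (i). If $g'(0)=0$, then also $|g'(U)|\lesssim\cE_m(U)$. In (iii), one of $Z_1,Z_2$ has order at most $s/2+1$, and we put that factor in $L^\infty$. Finally, (iv) follows from (i) and the Gagliardo--Nirenberg inequality $\|V\|_{L^4}^2\lesssim\|V\|_{L^d}\|\nabla V\|$, valid for $d\ge2$.
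\end{proof}

\subsection{Basic properties of the source and of the boundary matrix}
Set $R(U)=S(U)-LU$.

\begin{lemma}\label{lem:source}
For small $U$ and all $X\in\R^N$,
\begin{align*}
|\langle R(U),X\rangle|&\lesssim(|U||QU|+|U|^3)|X|+|U|^2|QX|,\\
|\langle R'(U)X,X\rangle|&\lesssim(|QU|+|U|^2)|X|^2+|U||X||QX|.
\end{align*}
\end{lemma}

\begin{proof}
For $X\in\cM$, $Y\in\R^N$ and all real $r$, we have $0\le\langle L(Y+rX),Y+rX\rangle=\langle LY,Y\rangle+r\langle LY,X\rangle$. Hence $PL=0$. The manifold in (H1) consists of points $X+O(|X|^2)$ with $X\in\cM$. Expanding $PS=0$ on it gives $PS''(0)[X,X]=0$, so $PS''(0)$ vanishes on $\cM\times\cM$. Both bounds follow from Taylor's formula after splitting each vector with $P$ and $Q$.
\end{proof}

Let $\Pi$ be the orthogonal projection onto $K^\perp$.

\begin{lemma}\label{lem:bdry}
We have $K\subset\cB$ and
\begin{equation}\label{KM}
|X|\lesssim|QX|+|\Pi X|,\qquad|\Pi X|\lesssim|A_dX|.
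\end{equation}
Suppose that $\cE_m(U)\le\delta$ and $U|_{x_d=0}\in\cB$. If $M=A^d(U)-A_d$, or $M=Z_1(A^d(U))$ with $|Z_1|=1$, then
\begin{equation}\label{Msigma}
|M|\lesssim\delta,\qquad|M(I-\Pi)|\lesssim\delta\sigma .
\end{equation}
\end{lemma}

\begin{proof}
The form $\langle A_dX,X\rangle$ is nonpositive on $\cB+K$, so $K\subset\cB$ by maximality. By (SK), $A_d$ is injective on $\cM$, which means $K\cap\cM=\{0\}$. This gives \eqref{KM}. By (H2), $A^d(U)(I-\Pi)$ vanishes at $x_d=0$, and hence so does $M(I-\Pi)$. Lemma \ref{lem:prod} gives $|M|+|\p_dM|\lesssim\delta$, and \eqref{Msigma} follows.
\end{proof}

\subsection{The linear problem and uniqueness}
For a given $U$ with $U|_{x_d=0}\in\cB$, consider
\begin{equation}\label{lin}
\sum_{j=0}^dA^j(U)\p_jV+LV=F,\qquad V|_{x_d=0}\in\cB .
\end{equation}
Suppose that $U$ is small and Lipschitz, and $V\in H^1(J\times\Omega)$. Then integration by parts, (H1) and (H2) give
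\begin{equation}\label{energy}
\frac{\mathrm d}{\mathrm dt}(A^0(U)V,V)+2c_0\|QV\|^2\le C\int_\Omega|\p U||V|^2\dd x+2(F,V).
\end{equation}
We use the following classical existence result for maximally dissipative problems whose boundary matrix has constant rank.

\begin{lemma}[\cite{RM,Rauch,Gues,Secchi1}]\label{lem:exist}
Let $U,F\in C^\infty([0,\infty);H^\infty)$, where $U$ takes values in a compact subset of $\mathcal O$ and $U|_{x_d=0}\in\cB$. Let $V_0\in H^\infty$, and suppose that all the derivatives $\p_t^kV|_{t=0}$ computed from \eqref{lin} take values in $\cB$ at $x_d=0$. Then \eqref{lin} has a unique solution $V\in C^\infty([0,\infty);H^\infty)$ with $V(0)=V_0$.
\end{lemma}

\begin{lemma}\label{lem:uniq}
Let $U,\tilde U$ be $C^1$ solutions of the equation and the boundary condition of \eqref{op} in
\[
\Gamma=\{0\le t\le T,\ x\in\overline\Omega,\ |x|\le\varrho-\gamma t\}.
\]
Suppose that $\gamma A^0(U)+\sum_{j\ge1}\omega_jA^j(U)\ge0$ in $\Gamma$ for all unit vectors $\omega$. If $U=\tilde U$ in $\Gamma\cap\{t=0\}$, then $U=\tilde U$ in $\Gamma$.
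\end{lemma}

\begin{proof}
The difference $W=\tilde U-U$ satisfies $\sum_{j\ge0}A^j(U)\p_jW=O(|W|)$ on the compact set $\Gamma$. Multiply by $W$ and integrate over $\Gamma\cap\{t\le t'\}$. The term on the cone has the favorable sign by the choice of $\gamma$, and so does the term on $x_d=0$ by (H2). Gronwall's inequality gives $W=0$.
\end{proof}

\section{Blow-up of small solutions in $\R\times\R^+$}\label{sec:blow}

In this section $z=x_1+ix_2$, $\mathsf d=\p_1-i\p_2$ and $\bar{\mathsf d}=\p_1+i\p_2$. We identify $\C$ with $\R^2$, with the scalar product $\re(f\bar g)$. The unknown is $U=(b,p,a,q,w,r,h)\in\C^6\times\R$. Put
\[
\Lambda=a-i|b|^2,
\]
and consider the system
\begin{equation}\label{ex}
\left\{
\begin{aligned}
&\p_tb+\mathsf dp-2ib\,\p_1\bar q=0, &&\p_tp+\bar{\mathsf d}b+p=0,\\
&\p_ta+\mathsf dq=0, &&\p_tq+\bar{\mathsf d}a-2ib\,\p_1\bar b+q=0,\\
&\p_tw+\mathsf dr+(\re\Lambda)\p_1w+(\im\Lambda)\p_2w=0,\quad&&\p_tr+\bar{\mathsf d}w+r=0,\\
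&\p_th+(h+\re w)\p_1h+h=0,
\end{aligned}\right.
\end{equation}
with the boundary condition
\begin{equation}\label{exbc}
p=r=0,\qquad\im a=\im q=0\qquad\text{at }x_2=0 .
\end{equation}
The first six equations do not involve $h$.

\begin{lemma}\label{lem:exhyp}
Problem \eqref{ex}--\eqref{exbc} has the form \eqref{op} with $\mathcal O=\R^{13}$, and satisfies \textup{(H1)}, \textup{(H2)} and \textup{(SK)}. The same holds, with $\mathcal O=\R^{12}$, for the first six equations alone.
\end{lemma}

\begin{proof}
The constant coefficient part consists of three blocks with Hermitian symbol
\[
\begin{pmatrix}0&\xi_1-i\xi_2\\ \xi_1+i\xi_2&0\end{pmatrix}.
\]
The transport terms are diagonal. The coupling of $b$ and $q$ corresponds to the bilinear form $\re\big(-2ib(\bar X_q\bar Y_b+\bar X_b\bar Y_q)\big)$, which is symmetric in $X$ and $Y$. So the system is symmetric.

The source is the orthogonal projection onto the variables $p,q,r,h$, which gives (H1) with $\cM=\{p=q=r=h=0\}$. If the symbol annihilates $X\in\cM$, then both $\tau$ and $\xi_1+i\xi_2$ annihilate $(X_b,X_a,X_w)$. This proves (SK).

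Finally,
\[
\langle A^2(U)X,X\rangle=-2\im(X_b\bar X_p+X_a\bar X_q+X_w\bar X_r)+(\im\Lambda)|X_w|^2 .
\]
Each of the three Hermitian blocks of $A^2(U)$ has determinant $-1$. So $A^2(U)$ has six positive and six negative eigenvalues, and its kernel is the $h$-axis. For $U,X\in\cB$, the form equals $-|b|^2|X_w|^2\le0$. Since $\dim\cB=7$, the space $\cB$ is maximal. Omitting $h$ only removes the kernel.
\end{proof}

\begin{lemma}\label{lem:exact}
Let $g(z)=z/(z+i)^2$. For $0<\e<1$, the first six equations of \eqref{ex} with \eqref{exbc} have a smooth solution $U^*$ on $[0,\infty)\times\overline\Omega$ with $|U^*|\lesssim\e$,
\[
U^*(0)=\big(\e g,\ 0,\ \tfrac12\e^2g+i\e^2|g|^2,\ 0,\ \e g,\ 0\big),
\]
and whose component $w^*$ satisfies
\begin{equation}\label{growth}
w^*(t,0)=0,\qquad\p_1w^*(t,0)=-\e e^{\e^2t/2}.
\end{equation}
\end{lemma}

\begin{proof}
The function $g$ is holomorphic and bounded, with bounded derivative, on $\{\im z>-1/2\}$. It satisfies
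\[
g(0)=0,\qquad g'(0)=-1,\qquad\im g=-2|g|^2\ \text{ on }\R .
\]
Take $p=q=r=0$, $b=\e g$ and $a=\frac12\e^2g+i|b|^2$, so that $\Lambda=\frac12\e^2g$. Then $\im a=0$ on $\R$, and \eqref{exbc} holds. Since $b$ and $\Lambda$ are holomorphic,
\[
\bar{\mathsf d}b=0,\qquad\bar{\mathsf d}a=ib\,\overline{\mathsf db}=2ib\,\p_1\bar b .
\]
Thus the first four equations hold.

Let $\Phi_t$ be the flow of $\dot z=-\Lambda(z)$. Since $\im(-\Lambda)\ge0$ on $\R$, it maps $\overline\Omega$ into itself for all $t\ge0$. It is holomorphic in $z$, and $\Lambda\Phi_t'=\Lambda\circ\Phi_t$. Hence $w^*=\e g\circ\Phi_t$ is holomorphic and
\[
\p_tw^*=-\Lambda\,(w^*)'=-(\re\Lambda)\p_1w^*-(\im\Lambda)\p_2w^* .
\]
This gives the fifth and sixth equations. Finally, $\Phi_t(0)=0$ and $\Phi_t'(0)=e^{\e^2t/2}$, which yields \eqref{growth}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:blow}}]
Set $T=5\e^{-3}$ and $\varrho=3T$.

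\textit{Step 1: the data.} Since $g\notin L^2(\Omega)$, we cut it off, but only away from the wall. Fix a smooth $\psi$ with $\psi=0$ on $(-\infty,0]$ and $\psi=1$ on $[1,\infty)$, and put
\[
\chi=1-\psi(|z|-\varrho)\,\psi(x_2-1),\qquad U_0=\chi\,\big(U^*(0),\ \e\re g\big).
\]
We have $\chi=1$ on $\{|z|\le\varrho\}\cup\{x_2\le1\}$. The support of $\chi$ lies in $\{|z|\le\varrho+1\}\cup\{x_2\le2\}$, and its derivatives are bounded uniformly in $\e$. All derivatives of $g$ are $O((1+|z|)^{-1})$ on $\Omega$. Hence $\|U_0\|_{H^s}^2\le C_s\e^2\log\varrho$, which is \eqref{smallblow}.

Near the wall, the first six components of $U_0$ coincide with $U^*(0)$. Their formal time derivatives at the wall are therefore those of $U^*$, and they satisfy \eqref{exbc}. No condition is imposed on $h$, so $U_0$ is compatible.

\textit{Step 2: breakdown.} Suppose that $U$ is a $C^2$ solution on $[0,T]\times\overline\Omega$. For small $\e$, the characteristic speeds of the first six equations at $U^*$ are at most $2$. By Lemma \ref{lem:uniq}, $w=w^*$ in $\{|z|\le\varrho-2t\}$. This set contains a neighborhood of $z=0$ in $\overline\Omega$ for every $t\le T$.

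At $z=0$, the last equation of \eqref{ex} reads $\p_th=-(\p_1h+1)h$, so $h(t,0)=0$. Differentiating that equation in $x_1$ and using \eqref{growth}, we find that $y(t)=\p_1h(t,0)$ solves
\[
y'=-y^2+\theta'y,\qquad y(0)=-\e,\qquad\text{where }\ \theta(t)=\int_0^t\big(\e e^{\e^2t'/2}-1\big)\dd t' .
\]
Thus $y<0$ on $[0,T]$ and $(e^\theta/y)'=e^\theta$. Moreover, $\theta(t)\ge\e^3t^2/4-t\ge0$ for $t\ge4\e^{-3}$. Consequently,
\[
0>\frac{e^{\theta(T)}}{y(T)}=-\frac1\e+\int_0^Te^\theta\dd t\ge-\frac1\e+\frac1{\e^3}>0,
\]
a contradiction.
\end{proof}

\begin{remark}\label{rmk:other}
Condition \textup{(B)} fails for \eqref{exbc} because of the waves $b=e^{ikz}$, $k>0$. Suppose that we require instead that $b,p,a,q,w,r$ be real at $x_2=0$. The proof of \textup{(H2)} is unchanged. The real and imaginary parts of an undamped surface wave now consist of bounded holomorphic functions which are real on $\R$ and decay as $x_2\to\infty$. These vanish by reflection and Liouville's theorem. So \textup{(B)} holds, and Theorem \ref{thm:global} applies to \eqref{ex}.
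\end{remark}

\section{Tangential dissipation and linear decay in $\R^{d-1}\times\R^+$}\label{sec:lin}

In this section we assume (H1), (H2) and (SK). The next lemma is the only place where (B) is used.

\begin{lemma}[\textbf{Estimate at fixed tangential frequency}]\label{lem:ode}
Assume \textup{(B)} and let $\zeta\ne0$. Let $W\in L^2(\R^+;\C^N)$ satisfy $A_dW\in H^1$ and $(A_dW)(0)\in A_d\cB_\C$. Then, with $G=(A_dW)'+iA(\zeta)W$,
\begin{equation}\label{ode}
\|W\|\lesssim\|QW\|+|\zeta|^{-1}\|G\|.
\end{equation}
\end{lemma}

\begin{proof}
After rescaling $x_d$, we may assume $|\zeta|=1$. By (SK) and homogeneity,
\[
|X|\lesssim|QX|+(1+|\xi|)^{-1}\big|(A(\zeta)+\xi A_d)X\big|\qquad(\xi\in\R,\ X\in\C^N).
\]
Extend $W$ and $G$ by zero to $\R$. Their Fourier transforms satisfy $i(A(\zeta)+\xi A_d)\hat W=\hat G+(A_dW)(0)$. Since $(1+|\xi|)^{-1}\in L^2(\R)$, Plancherel's theorem gives
\begin{equation}\label{withtrace}
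\|W\|\lesssim\|QW\|+\|G\|+|(A_dW)(0)| .
\end{equation}

Suppose that \eqref{ode} fails. Then there are unit vectors $\zeta_n$ and admissible $W_n$ with $\|W_n\|=1$, $\|QW_n\|\to0$ and $\|G_n\|\to0$. The sequence $A_dW_n$ is bounded in $H^1$. Along a subsequence, $\zeta_n\to\zeta$, $W_n\rightharpoonup W$ in $L^2$ and $A_dW_n\rightharpoonup A_dW$ in $H^1$. In particular, $(A_dW_n)(0)\to(A_dW)(0)$.

The limit $W$ takes values in $\cM_\C$, where $A_d$ is injective, so $W\in H^1$. It solves the differential equation in \eqref{sw}, and $W(0)\in\cB_\C+K_\C=\cB_\C$. By (B), $W=0$. Hence $(A_dW_n)(0)\to0$, and \eqref{withtrace} gives $\|W_n\|\to0$, a contradiction.
\end{proof}

Write $\mathcal A=\sum_{j=0}^dA_j\p_j$. For a bounded interval $J$ of length greater than $2$, let $\chi_J(t)$ be a smooth cutoff with compact support in the interior of $J$. We take $0\le\chi_J\le1$, $|\chi_J'|\le2$, and $\chi_J=1$ outside the two end intervals of length one.

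\begin{lemma}[\textbf{Tangential dissipation estimate}]\label{lem:tan}
Assume \textup{(B)}. If $J$ is a bounded interval, $W\in H^1(J\times\Omega)$ and $W|_{x_d=0}\in\cB$, then
\[
\int_J\|\p_\parallel W\|^2\dd t\lesssim\int_J\big(\|Q\p_\parallel W\|^2+\|\mathcal AW\|^2\big)\dd t+\sup_J\big(\|W\|^2+\|\p_\parallel W\|^2\big).
\]
\end{lemma}

\begin{proof}
The claim is trivial if $|J|\le2$. Otherwise, apply \eqref{ode} to the Fourier transform of $\chi_JW$ in $(t,x_\parallel)$, multiply by $|\zeta|$, square, and integrate in $\zeta$. In the norm of $L^2(\R\times\Omega)$, this bounds $\p_\parallel(\chi_JW)$ by $Q\p_\parallel(\chi_JW)$ and $\mathcal A(\chi_JW)$. The terms containing $\chi_J'$, and the contribution of the two end intervals, are bounded by the supremum.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:lin}}]
For (i), we may assume $k\ne0$. Let $W(t)=T_k(t)W_0$ with $W_0$ in the domain of the generator. The energy identity gives
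\[
\sup_{t\ge0}\|W\|^2+\int_0^\infty\|QW\|^2\dd t\lesssim\|W_0\|^2 .
\]
For $J=[0,T]$, we have
\[
\big(A_0\p_t+A_d\p_d+iA(0,k)\big)(\chi_JW)=\chi_J'A_0W-\chi_JLQW .
\]
Take the Fourier transform in $t$, apply \eqref{ode} with $|\zeta|\ge|k|$, and let $T\to\infty$. We obtain
\[
\frac{|k|^2}{1+|k|^2}\int_0^\infty\|W\|^2\dd t\lesssim\|W_0\|^2 .
\]
Since $T_k$ is a contraction semigroup, it follows that $t\,\|T_k(t)\|^2\lesssim1+|k|^{-2}$. So $\|T_k(t_k)\|\le1/2$ at a time $t_k=C(1+|k|^{-2})$, and (i) follows by iteration.

For (ii), let $W$ be an undamped surface wave with frequency $(\tau,k)$. If $k=0$, then $\tau\ne0$. Diagonalizing $A_d$ with respect to $A_0$, we then see that each component of $W$ has constant modulus, which is impossible in $L^2$. Hence $k\ne0$. For each $\lambda>0$, the function $e^{i\lambda\tau t}W(\lambda x_d)$ solves \eqref{link} at the frequency $\lambda k$ and has constant norm.
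\end{proof}

\section{Global well-posedness and decay in $\R^{d-1}\times\R^+$}\label{sec:global}

We now assume (H1), (H2), (SK) and (B). Both existence and decay follow from one estimate for \eqref{lin}, which is uniform in time.

\begin{proposition}[\textbf{A priori estimate}]\label{prop}
There is $\delta>0$ with the following property. Let $s\in\{m-3,m\}$ and $J=[t_1,t_2]$. Suppose that $\cN_m(U;J)\le\delta$ and $U|_{x_d=0}\in\cB$. If $V$ solves \eqref{lin} on $J$ and $\sup_J\cE_{s+2}(V)<\infty$, then
\begin{equation}\label{apriori}
\cN_s(V;J)^2\lesssim\cE_s(V(t_1))^2+\sup_J\cE_s(F)^2+\int_J\big(\cE_s(F)^2+|(F,V)|\big)\dd t .
\end{equation}
\end{proposition}

\begin{proof}
The assumption on $V$ gives $ZV\in H^1(J\times\Omega)$ for $Z\in\cZ_s$, which justifies the computations below. All implied constants are independent of $\delta$.

Abbreviate $\cE=\cE_s(V)$, $\cD=\cD_s(V)$ and $\cN=\cN_s(V;J)$. Let $\cE_{(n)}$, $\cD_{(n)}$ and $\cN_{(n)}$ be the same quantities with the sums restricted to $n(Z)=n$, where $\|QV\|^2$ is counted in $\cD_{(0)}^2$. Put
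\begin{gather*}
\eta=\delta\cD+\cE_s(F),\qquad \mathcal F^2=\sup_J\cE_s(F)^2+\int_J\cE_s(F)^2\dd t,\\
\cR=\cE(t_1)^2+\delta\cN^2+\mathcal F^2+\mathcal F\cN+\int_J|(F,V)|\dd t .
\end{gather*}
Then $\sup_J\eta^2+\int_J(\eta^2+\eta\cD)\dd t\lesssim\cR$. We shall prove
\begin{equation}\label{induction}
\cN_{(0)}^2\lesssim\cR,\qquad\cN_{(n)}^2\lesssim\cN_{(n-1)}^2+\cR\quad(1\le n\le s).
\end{equation}
These bounds imply $\cN^2\lesssim\cR$. For small $\delta$, this gives \eqref{apriori} by Young's inequality.

\textit{Step 1: commutators and noncharacteristic components.} For $1\le n\le s$, define
\[
\cG_{(n)}^2=\sum_{Z\in\cZ_{s-1},\ n(Z)=n-1}\|\Pi Z\p_dV\|^2,\qquad\cG^2=\sum_n\cG_{(n)}^2 .
\]
Let $Z\in\cZ_{s-1}$, and let $M$ be as in Lemma \ref{lem:bdry}. Split $M=M\Pi+M(I-\Pi)$ and use $\sigma Z\p_d\in\cZ_s$. By \eqref{Msigma},
\begin{equation}\label{Mest}
\|MZ\p_dV\|\lesssim\delta(\cG+\cD).
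\end{equation}

Applying any $Z\in\cZ_s$ to \eqref{lin} gives
\begin{equation}\label{Zeq}
\sum_{j=0}^dA^j(U)Z\p_jV+LZV=H_Z .
\end{equation}
Here $H_Z-ZF$ is a linear combination of terms $Z_1(A^j(U))\,Z_2\p_jV$ with $Z_1\ne I$ and $|Z_1|+|Z_2|=|Z|$. If $j<d$ or $|Z_1|\ge2$, then $Z_2\p_j\in\cZ_s$ and Lemma \ref{lem:prod}(iii) applies. If $j=d$ and $|Z_1|=1$, then \eqref{Mest} applies. Thus $\|H_Z\|\lesssim\eta+\delta\cG$.

For $Z\in\cZ_{s-1}$ with $n(Z)=n-1$, we rewrite \eqref{Zeq} as
\[
A_dZ\p_dV=H_Z-\sum_{j<d}A^j(U)Z\p_jV-LQZV-(A^d(U)-A_d)Z\p_dV .
\]
By \eqref{KM} and \eqref{Mest}, $\cG_{(n)}\lesssim\cD_{(n-1)}+\eta+\delta\cG$. Summing in $n$ gives $\cG\lesssim\cD+\eta$ for small $\delta$, and hence $\delta\cG\lesssim\eta$. We conclude that
\begin{equation}\label{step1}
\begin{gathered}
\cG_{(n)}\lesssim\cD_{(n-1)}+\eta,\qquad\|H_Z\|\lesssim\eta\quad(Z\in\cZ_s),\\
\|(A^d(U)-A_d)Z\p_dV\|\lesssim\eta\quad(Z\in\cZ_{s-1}).
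\end{gathered}
\end{equation}
In particular,
\begin{equation}\label{Gn}
\sup_J\cG_{(n)}^2+\int_J\cG_{(n)}^2\dd t\lesssim\cN_{(n-1)}^2+\cR .
\end{equation}

\textit{Step 2: tangential derivatives.} Let $Z\in\cZ_s$ with $n(Z)=0$. Then $ZV$ solves \eqref{lin} with right-hand side $H_Z$, and we apply \eqref{energy}. For $Z\ne I$, the right-hand side of \eqref{energy} is $\lesssim\eta\cD$. For $Z=I$, Lemma \ref{lem:prod}(iv) gives
\[
\int_J\int_\Omega|\p U||V|^2\dd x\dd t\le\|\p U\|_{L^2(J\times\Omega)}\|V\|_{L^4(J\times\Omega)}^2\lesssim\delta\cN^2 .
\]
Therefore
\begin{equation}\label{step2}
\sup_J\cE_{(0)}^2+\sum_{Z\in\cZ_s,\ n(Z)=0}\int_J\|QZV\|^2\dd t\lesssim\cR .
\end{equation}
If moreover $|Z|\le s-1$, then
\[
\mathcal AZV=H_Z-LQZV-\sum_{j=0}^d(A^j(U)-A_j)Z\p_jV ,
\]
so $\|\mathcal AZV\|\lesssim\|QZV\|+\eta$ by \eqref{step1}. Lemma \ref{lem:tan} and \eqref{step2} now give $\int_J\|\p_\parallel ZV\|^2\dd t\lesssim\cR$. This proves the first bound in \eqref{induction}.

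\textit{Step 3: normal derivatives with a weight.} Let $Z=\sigma^\ell\p^\beta\in\cZ_s$ with $\ell\ge1$ and $n(Z)=n$. Then $Z=\sigma Z'\p_d$, where $Z'\in\cZ_{s-1}$ and $n(Z')=n-1$. The function $W=ZV$ vanishes at $x_d=0$. It solves \eqref{lin} with right-hand side
\[
H_Z+\ell\sigma'A^d(U)Z'\p_dV,
\]
whose norm is $\lesssim\cG_{(n)}+\eta$ by \eqref{step1}. Also, $\|W\|\lesssim\|QW\|+\cG_{(n)}$ by \eqref{KM}, and $\int_\Omega|\p U||W|^2\dd x\lesssim\eta\|W\|$. Hence \eqref{energy} and Young's inequality give, for some $c>0$,
\begin{equation}\label{damped}
\frac{\mathrm d}{\mathrm dt}(A^0(U)W,W)+c\|W\|^2\lesssim\cG_{(n)}^2+\eta^2 .
\end{equation}
By \eqref{Gn}, the contribution of $Z$ to $\cN_{(n)}^2$ is $\lesssim\cN_{(n-1)}^2+\cR$.

\textit{Step 4: normal derivatives without a weight.} Let $Z=\p^\beta\in\cZ_s$ with $n(Z)=n\ge1$. Then $Z=Z'\p_d$ with $Z'\in\cZ_{s-2}$. The operators $Z'$, $Z'\p_j$ for $j<d$, and $\sigma Z'\p_d$ all belong to $\cZ_{s-1}$. Consequently,
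\begin{equation}\label{step4}
\|\Pi ZV\|+\sum_{j<d}\|\Pi\p_jZV\|\lesssim\cG_{(n)},\qquad\|\sigma\Pi\p_dZV\|\le\cG .
\end{equation}
Thus $\Pi ZV$ is controlled by \eqref{Gn}.

The remaining part $W=(I-\Pi)ZV$ takes values in $K\subset\cB$. It solves \eqref{lin} with right-hand side
\[
H=H_Z-L\Pi ZV-\sum_{j=0}^dA^j(U)\Pi\p_jZV .
\]
Only $(I-\Pi)H$ contributes to $(H,W)$. By \eqref{Msigma} and symmetry, $|(I-\Pi)A^d(U)|\lesssim\delta\sigma$. So \eqref{step4} gives $\|(I-\Pi)H\|\lesssim\cG_{(n)}+\eta$. Since $\Pi W=0$, we have $|W|\lesssim|QW|$ by \eqref{KM}. Therefore \eqref{damped} holds for this $W$ as well. Together with Step 3, this proves the second bound in \eqref{induction}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:global}}]
We may assume $\e>0$. Write $\cN(V)=\cN_m(V;[0,\infty))$.

\textit{Step 1: the first iterate.} The recursion defining $U_k$ gives $\|U_k\|_{H^m}\lesssim\e$ for $k\le m$. Let $\theta\in C_c^\infty(-1,1)$ equal $1$ near $0$, and set
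\[
U^0=\sum_{k\ge0}\frac{t^k}{k!}\,\theta(\lambda_kt)\,U_k .
\]
We take $\lambda_k=1$ for $k\le m$. For $k>m$, we take $\lambda_k\ge1$ so large that the $k$-th term has norm at most $2^{-k}\e$ in $C^{k-1}([0,1];H^{k-1})$. Then $\cN(U^0)\lesssim\e$, and for $n=0$,
\begin{equation}\label{iter}
U^n\in C^\infty([0,\infty);H^\infty),\qquad U^n|_{x_d=0}\in\cB,\qquad\p_t^kU^n(0)=U_k\quad(k\ge0).
\end{equation}

\textit{Step 2: existence.} Suppose that $U^n$ satisfies \eqref{iter} and $\cN(U^n)\le\delta$. Let $U^{n+1}$ solve \eqref{lin} with coefficient $U^n$, right-hand side $F=-R(U^n)$ and initial value $U_0$. By induction on $k$, the formal time derivatives of this problem at $t=0$ are the $U_k$. So Lemma \ref{lem:exist} applies, and $U^{n+1}$ satisfies \eqref{iter}.

Lemma \ref{lem:prod}(ii) and (iv) give $\cE_m(F)\lesssim\cE_m(U^n)\cD_m(U^n)$. On $J=[0,T]$, Lemma \ref{lem:source}, H\"older's inequality in space-time and Lemma \ref{lem:prod}(iv) give
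\[
\int_J|(F,U^{n+1})|\dd t\lesssim\cN(U^n)^2\,\cN_m(U^{n+1};J).
\]
Applying Proposition \ref{prop} and letting $T\to\infty$, we obtain
\[
\cN(U^{n+1})\lesssim\e+\cN(U^n)^2 .
\]
For small $\e_0$, it follows by induction that $\cN(U^n)\le C\e\le\delta$ for all $n$.

The difference $W^n=U^{n+1}-U^n$ vanishes at $t=0$. It solves \eqref{lin} with coefficient $U^n$ and a right-hand side bounded by $C|W^{n-1}|$. By \eqref{energy} and Gronwall's inequality,
\[
\|W^n(t)\|^2\le Ce^{Ct}\int_0^t\|W^{n-1}\|^2\dd t' .
\]
Thus $U^n$ converges to some $U$ in $C([0,T];L^2)$ for every $T$. By Lemma \ref{lem:prod}(i), the derivatives $\p^\beta U^n$ with $|\beta|\le3$ are uniformly bounded, so the convergence also holds locally in $C^2$. Hence $U$ solves \eqref{op}, and \eqref{global} follows by weak lower semicontinuity. Uniqueness follows from Lemma \ref{lem:uniq}.

\textit{Step 3: decay of tangential derivatives.} Let $0\le l\le d-1$, $V=\p_lU$ and $s=m-3$. Then $\cE_{s+2}(V)\le\cE_m(U)$, and $V$ solves \eqref{lin} with $F=-GV$, where
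\[
GX=R'(U)X+\sum_{j=0}^d\big((A^j)'(U)X\big)\p_jU .
\]
We claim that
\begin{equation}\label{GV}
\cE_s(F)\lesssim\cE_m(U)\cD_s(V)+\cD_m(U)\cE_s(V).
\end{equation}
First, $\|GV\|\lesssim\|U\|_{L^4}\|V\|_{L^4}+\|\p U\|\|V\|_{L^\infty}$, which is covered by Lemma \ref{lem:prod}(i) and (iv). Next, for $Z\in\cZ_s\setminus\{I\}$, expand $Z(GV)$ into terms $Z_1G\,Z_2V$. If $Z_1=I$, use $\|G\|_{L^\infty}\lesssim\cE_m(U)$. If $Z_1\ne I$, Lemma \ref{lem:prod} bounds $Z_1G$ by $C\cD_m(U)$ in $L^2$, and also in $L^\infty$ when $|Z_1|\le s/2$. When $|Z_1|>s/2$, we put $Z_2V$ in $L^\infty$ instead. This proves \eqref{GV}.

By Lemma \ref{lem:source},
\[
|\langle GV,V\rangle|\lesssim\big(|\p U|+|QU|+|U|^2\big)|V|^2+|U||V||QV| .
\]
Hence $\int_J|(F,V)|\dd t\lesssim\e\,\cN_s(V;J)^2$ on every interval $J$. For small $\e_0$, all the terms containing $F$ in \eqref{apriori} can therefore be absorbed. For $0\le t_1\le t$, we get
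\[
\cN_s(V;[t,\infty))^2\le\cN_s(V;[t_1,\infty))^2\lesssim\cE_s(V(t_1))^2\le\cD_m(U(t_1))^2 .
\]
Integrating in $t_1\in[0,t]$ and using \eqref{global}, we find
\begin{equation}\label{tandecay}
\cN_s(\p_lU;[t,\infty))\lesssim\e(1+t)^{-1/2}.
\end{equation}
This contains the first estimate in \eqref{decay}.

\textit{Step 4: the remaining rates.} Since $\cD_s(U)^2$ is integrable in time, \eqref{global} and \eqref{tandecay} with $l=0$ give
\[
\cD_s(U(t))^2\le2\int_t^\infty\cD_s(U)\,\cD_s(\p_tU)\dd t'\lesssim\e^2(1+t)^{-1/2}.
\]
This bounds $\|QU\|$, $\|\nabla U\|$ and $\|\nabla U\|_{L^\infty}$. Finally, $|U|^2\le2\int_\R|U||\p_1U|\dd x_1$, and $x_1$ is a tangential variable. The Sobolev embedding in the other variables and \eqref{tandecay} yield
\[
\|U\|_{L^\infty}^2\lesssim\|U\|_{H^\kappa}\|\p_1U\|_{H^\kappa}\lesssim\e^2(1+t)^{-1/2}.
\]
The proof of \eqref{decay} is complete.
\end{proof}

\appendix

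\section{Verification of the hypotheses}\label{app}

\begin{lemma}\label{lem:crit}
Assume \textup{(H2)} and \textup{(SK)}. Each of the following conditions implies \textup{(B)}.
\begin{itemize}
\item[(a)] $\langle A_dX,X\rangle<0$ for all nonzero $X\in\cM\cap\cB$. This holds if the boundary condition is strictly dissipative, that is, if $\langle A_dX,X\rangle<0$ on $\cB\setminus K$.
\item[(b)] $A(\zeta)+\xi A_d$ is injective on $\cM_\C$ for all real $\zeta\ne0$ and all $\xi\in\C$ with $\im\xi>0$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $\zeta\ne0$. Let $Y$ be the space of $W\in H^1(\R^+;\cM_\C)$ with $A_dW'+iA(\zeta)W=0$. Since $A_d$ is injective on $\cM_\C$, the elements of $Y$ solve a system $W'=EW$ with a constant matrix $E$. So they are determined by $W(0)$, and $Y$ is finite-dimensional and invariant under differentiation.

For $W\in Y$, the Hermitian form $\langle A_dW,W\rangle$ is constant in $x_d$, and hence zero. Under (a), $W(0)\in\cB_\C$ then forces $W(0)=0$. The second statement in (a) follows from $K\cap\cM=\{0\}$.

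If $Y\ne\{0\}$, then differentiation has an eigenvector $e^{i\xi x_d}X$ in $Y$, with $\im\xi>0$. This contradicts (b).
\end{proof}

A local change of unknown $u=\Psi(U)$, followed by multiplication by $\Psi'(U)^T$, preserves the symmetry of the system. It also preserves (H1), (SK) and (B).

\begin{lemma}\label{lem:cons}
Consider a balance law $\p_tu+\sum_j\p_jf^j(u)=G(u)$ with symmetrizer $A^0(u)$. Let the boundary condition be $u\in\mathcal Y$, where $\mathcal Y$ is a smooth manifold through the equilibrium. Suppose that $Df^d(u)$ has constant rank on $\mathcal Y$, and that $T_u\mathcal Y$ is maximal nonpositive for $A^0(u)Df^d(u)$ at each $u\in\mathcal Y$. Then \textup{(H2)} holds after a local change of unknown.
\end{lemma}

\begin{proof}
By maximality, $\ker Df^d(u)\subset T_u\mathcal Y$. Hence the restriction of $f^d$ to $\mathcal Y$ has constant rank, and its fibers have tangent spaces $\ker Df^d(u)$. By the rank theorem, there are coordinates on $\mathcal Y$ in which these fibers are parallel affine subspaces. Extend them to coordinates on $\R^N$ in which $\mathcal Y$ is a linear subspace $\cB$. In these coordinates the kernel of the boundary matrix is constant on $\cB$.
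\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor}}]
Write the first equation of \eqref{maxwell} as $(\rho p')^{-1}D_tp+\dv u=0$, and divide the last two by $2\mu_1$ and $\mu_2$ respectively. With the Frobenius product on $\Sigma_1$, the system is symmetric. Its source is linear, and (H1) holds with $\cM=\{\Sigma_1=0,\ \Sigma_2=0\}$.

For $U\in\cB=\{u=0\}$,
\[
\langle A^d(U)X,X\rangle=2X_u\cdot\big((X_p-X_{\Sigma_2})e_d-X_{\Sigma_1}e_d\big).
\]
This form is independent of $U$ and vanishes on $\cB$. It has exactly $d$ positive eigenvalues, and $\cB$ has codimension $d$. So (H2) holds.

Suppose that the symbol at $(\tau,\xi)\in\C^{1+d}$, with $\xi\ne0$, annihilates $X\in\cM_\C$. The last two equations give $\xi\otimes X_u+X_u\otimes\xi=0$, so $X_u=0$. The momentum equation then gives $X_p\,\xi=0$, so $X=0$. If $\xi=0$ and $\tau\ne0$, the symbol is invertible. This proves (SK) and condition (b) of Lemma \ref{lem:crit}, so Theorem \ref{thm:global} applies.
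\end{proof}

\end{document}
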